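\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Grad}{\bm{\nabla}}
\newcommand{\Lap}{\bm{\Delta}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}

\title{Volume comparison and functional inequalities\\
on Finsler surfaces\\ without weighted curvature bounds}
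\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study complete, possibly non-reversible, Finsler surfaces whose unweighted Ricci
curvature is bounded below. We prove that the Busemann--Hausdorff measure satisfies the
Bishop--Gromov inequality with exponent two and the local $(2,1)$-Sobolev--Poincar\'e
inequality, with constants depending only on the reversibility and on the curvature bound
at the given scale. Nothing is assumed about the $\mathbf{S}$-curvature, the distortion or
the uniform convexity of the norms, and the surface may be collapsed. A parabolic Harnack
inequality and Gromov's precompactness theorem follow. In positive curvature we obtain the
L\'evy--Gromov, Poincar\'e--Lichnerowicz, logarithmic Sobolev and Sobolev inequalities, up
to a constant.
\end{abstract}

\section{Introduction}\label{sc:intro}

This article asks how much analysis on a Finsler manifold is controlled by the curvature of
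the Finsler metric alone. On a Riemannian manifold, a lower Ricci curvature bound gives the
Bishop--Gromov volume comparison and Buser's local Poincar\'e inequality (\cite{Bu}). These
two estimates lead to Sobolev and Harnack inequalities (\cite{Sa,HK}) and to Gromov's
precompactness theorem (\cite{Gr}).

The Ricci curvature of a Finsler manifold $(M,F)$ also controls a volume element along each
geodesic. That volume element, however, depends on the direction of the geodesic. The
logarithm of its ratio to a fixed measure is the \emph{distortion}, whose derivative along
geodesics is the \emph{$\mathbf{S}$-curvature}. The comparison theorems in the literature
take these quantities into account in one of three ways. Shen \cite{Sh1} assumed a bound on
the $\mathbf{S}$-curvature. Ohta \cite{Oh1} absorbed it into the \emph{weighted Ricci
curvature} $\Ric_N$, which led to the Bochner inequality of Ohta--Sturm \cite{OS2} and to the
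sharp Poincar\'e--Lichnerowicz, logarithmic Sobolev and Sobolev inequalities of \cite{Oh3}.
In \cite{Wu,ZS} the distortion or the uniformity constant of $F$ enters the estimates.
Precompactness theorems under weighted bounds are found in \cite{KZ,CF}. None of these
additional data is determined by the Ricci curvature, and a Finsler manifold need not carry
any measure of vanishing $\mathbf{S}$-curvature (\cite{Oh2}).

We show that, in dimension two, all of them can be dispensed with at the cost of a
multiplicative constant. Let $(M,F)$ be a complete Finsler surface with
$F(-v) \le \Lambda F(v)$ and $\Ric \ge -\kappa^2$, and let $\fm$ be its Busemann--Hausdorff
measure. Our main results (Theorems~\ref{th:BG} and \ref{th:SP}) are the
\emph{Bishop--Gromov inequality}
\begin{equation}\label{eq:BG0}
\frac{\fm(B^+(x,R))}{\fm(B^+(x,r))} \le C \bigg( \frac{R}{r} \bigg)^2, \qquad 0<r \le R,
\end{equation}
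and the \emph{Sobolev--Poincar\'e inequality} on the forward ball $B=B^+(x,R)$,
\begin{equation}\label{eq:SP0}
\bigg( \frac{1}{\fm(B)} \int_B |u-u_B|^2 \,d\fm \bigg)^{1/2}
 \le \frac{CR}{\fm(B)} \int_B F^*(du) \,d\fm.
\end{equation}
Here $u_B$ is the mean of $u$, and $C$ depends only on $\Lambda$ and an upper bound for
$\kappa R$. In particular, $C$ is an absolute constant for reversible surfaces of nonnegative
curvature. When $\Ric \ge K>0$, we deduce that the three inequalities of \cite{Oh3} hold as if
$\Ric_2 \ge c(\Lambda)K$ (Corollary~\ref{cr:global}). The constants are not sharp, and we make
no claim in higher dimensions.

Since the distortion is not under control, we have neither a Laplacian comparison theorem nor
a Bochner inequality. We count geodesics instead. The integral, over pairs of endpoints, of
the number of geodesics without conjugate points contains the distortion only at the two ends.
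The Cauchy--Schwarz inequality and the invariance of the Liouville measure remove it. On a
surface, a region of small area contains a short loop, and winding around this loop produces
many geodesics. The count then forces other regions to have small area as well. The main
difficulty is that the loop is usually contractible, so that the winding geodesics have to be
found as constrained minimizers and shown to avoid the constraint.

Several ingredients have Riemannian ancestors. The integral formula for the number of geodesics
goes back to Berger--Bott \cite{BB}, and the Liouville measure was used for isoperimetric
inequalities by Croke \cite{Cr}. Playing short loops against an upper volume bound is the
method of Milnor \cite{Mi} and Anderson \cite{An}. Topology was used to derive Poincar\'e
inequalities by Semmes \cite{Se}, for Ahlfors regular and linearly locally contractible
manifolds, and to derive the doubling property by Le~Donne \cite{LD}, for bi-Lipschitz
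homogeneous surfaces. Collapsing surfaces satisfy neither set of hypotheses uniformly.

The article is arranged in the following way. Section~\ref{sc:prel} fixes the notation, and
Section~\ref{sc:count} contains the counting inequality. In Section~\ref{sc:width} we describe
the thin parts of a surface. We prove \eqref{eq:BG0} in Section~\ref{sc:BG}, and
\eqref{eq:SP0} with its applications in Section~\ref{sc:SP}. Some remaining questions are
collected in Section~\ref{sc:prob}.

\section{Preliminaries for Finsler surfaces}\label{sc:prel}

General references for this section are \cite{BCS,Sh2}. Throughout, $M$ is a connected
two-dimensional $C^{\infty}$-manifold without boundary.

\subsection{Finsler structures}\label{ssc:Fstr}

A \emph{Finsler structure} is a function $F:TM \to [0,\infty)$ which is smooth off the zero
section and positively $1$-homogeneous, and for which the fiberwise Hessian $g_v$ of $F^2/2$
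is positive-definite at every $v \neq 0$. We write $F^*$ for the dual norm, $\ell_F$ for the
length of curves, $d$ for the (asymmetric) distance, and
$B^+(x,r):=\{ y \,|\, d(x,y)<r \}$. We always assume that
\[ F(-v) \le \Lambda F(v) \qquad \text{for all}\ v \in TM \]
with some $\Lambda \in [1,\infty)$, and that $(M,F)$ is complete. Forward and backward
completeness coincide here.

Let $SM:=F^{-1}(1)$. For $v \in SM$, denote by $\gamma_v$ the geodesic with
$\dot{\gamma}_v(0)=v$, and by $\Phi_t(v):=\dot{\gamma}_v(t)$ the geodesic flow. On a surface,
the \emph{Ricci curvature} $\Ric(v)$ of $v \in SM$ is the flag curvature with flagpole $v$.
The condition $\Ric \ge K$ means $\Ric(v) \ge K$ on $SM$. It involves no measure.

\subsection{Measures and Jacobi fields}\label{ssc:meas}

The \emph{Busemann--Hausdorff measure} $\fm$ is normalized so that the unit ball of $F$ in
each tangent plane has area $\pi$. The \emph{distortion} $\Psi:SM \to \R$ is defined by
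$\fm=\e^{-\Psi(v)} \vol_{g_v}$ on $T_xM$, for $v \in S_xM$. Let $d\theta$ be the arclength
on $S_xM$ given by $g_v$ at $v$. In polar coordinates on $T_xM$, the measure $\fm$ reads
$\e^{-\Psi} r \,dr\,d\theta$. Hence
\begin{equation}\label{eq:2pi}
\int_{S_xM} \e^{-\Psi} \,d\theta =2\pi.
\end{equation}
The \emph{Liouville measure} on $SM$ is $d\mu:=\e^{\Psi} \,d\theta\,d\fm$. It is invariant
under $\Phi_t$, because the Legendre transform pulls the symplectic volume back to
$\det(g_v) \,dx\,dv=r \,dr\,d\mu$.

Let $j_v$ solve $j_v''+\Ric(\Phi_t v) j_v=0$ with $j_v(0)=0$ and $j_v'(0)=1$. Its positive
zeros are the conjugate times along $\gamma_v$. The map $(v,t) \mapsto \gamma_v(t)$, defined
on $S_xM \times (0,\infty)$, pulls $\fm$ back to
\begin{equation}\label{eq:Jac}
\e^{-\Psi(\Phi_t v)} |j_v(t)| \,dt\,d\theta.
\end{equation}
If $\Ric \ge -1$, then $0 \le j_v(t) \le \sinh t$ up to the first conjugate time.

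\subsection{An auxiliary Riemannian metric}\label{ssc:aux}

Put
\[ \Theta:=2\Lambda, \qquad \ve_0:=\frac{1}{30\Theta}. \]
John's theorem for the norms $\max\{F(v),F(-v)\}$ and a partition of unity give a smooth
Riemannian metric $g$ such that $F(v) \le |v| \le \Theta F(v)$. Then
\begin{equation}\label{eq:aux}
d \le \dist \le \Theta d, \qquad \Theta^{-2} \vol_g \le \fm \le \vol_g, \qquad
 |\nabla u| \le F^*(du) \le \Theta |\nabla u|,
\end{equation}
where $\dist$ and $\nabla$ refer to $g$. We know nothing about the curvature of $g$.

We write $|\sigma|$ for the $g$-length of a curve $\sigma$, $B(x,r)$ for the open $g$-ball, and
\[ V(x,r):=\fm\big( B(x,r) \big). \]
The words \emph{length}, \emph{Lipschitz} and \emph{nearest} refer to $g$, whereas
\emph{geodesic} refers to $F$, unless we say otherwise. All curves are Lipschitz. The letters
$C$ and $c$ denote positive constants which depend only on $\Lambda$, unless another dependence
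is indicated, and may change from line to line. Numbered constants are fixed.

\begin{remark}\label{rm:min}
Geodesics will be produced as follows. Let $P \subset M$ be closed and let
$Z \subset M \setminus P$ be compact. Consider the curves in $Z$ from $x$ to $y \neq x$ which
belong to a given homotopy or homology class in $M \setminus P$. If there is such a curve,
then there is one of least $F$-length, by the Arzel\`a--Ascoli theorem. If this minimizer lies
in the interior of $Z$, then it is shortest among all nearby curves with the same endpoints.
It is therefore a geodesic, and no interior point of it is conjugate to $x$
(see \cite[Chapter~7]{BCS}). Distinct classes give distinct geodesics.
\end{remark}

Except in Theorems~\ref{th:BG}, \ref{th:SP} and Subsection~\ref{ssc:appl}, we assume from now
on that
\begin{equation}\label{eq:stand}
M\ \text{is oriented and}\ \Ric \ge -1.
\end{equation}

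\section{Counting inequality}\label{sc:count}

The curvature bound enters the proofs of the main theorems only through the next proposition.

\begin{proposition}[Counting inequality]\label{pr:count}
Let $X,Y \subset M$ be bounded Borel sets and $0<T \le 1$. Let $\cG \subset SM \times (0,T]$
be a Borel set of pairs $(v,t)$ such that $\gamma_v(0) \in X$, $\gamma_v(t) \in Y$ and
$j_v>0$ on $(0,t)$. Suppose that
\begin{enumerate}[{\rm (a)}]
\item for every $v$, the set $\{ t \,|\, (v,t) \in \cG \}$ has measure at most $\tau$;
\item almost every pair in $X \times Y$ is joined by at least $Q$ members of $\cG$.
\end{enumerate}
Then we have
\[ Q^2 \fm(X) \fm(Y) \le CT^3 \tau. \]
\end{proposition}

\begin{proof}
By the area formula, \eqref{eq:Jac} and $d\theta\,d\fm=\e^{-\Psi} d\mu$,
\begin{align*}
Q\,\fm(X) \fm(Y)
&\le \int_{\cG} j_v(t) \e^{-\Psi(v)} \e^{-\Psi(\Phi_t v)} \,dt\,d\mu \\
&\le \sinh T \bigg( \int_{\cG} \e^{-2\Psi(v)} \,dt\,d\mu \bigg)^{1/2}
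 \bigg( \int_{\cG} \e^{-2\Psi(\Phi_t v)} \,dt\,d\mu \bigg)^{1/2}.
\end{align*}
Note that \eqref{eq:2pi} gives $\int_{SM|_X} \e^{-2\Psi} \,d\mu=2\pi \fm(X)$. Thus the first
integral in the last line is at most $2\pi\tau \fm(X)$. For fixed $t$, the map $\Phi_t$
preserves $\mu$ and sends $\{ v \,|\, (v,t) \in \cG \}$ into $SM|_Y$. So the second integral is
at most $2\pi T\fm(Y)$. The claim follows since $\sinh T \le 2T$.
\end{proof}

\begin{lemma}\label{lm:loop}
Let $P \subset M$ be closed {\rm(}possibly empty{\rm)}, $0<r \le 1/3$ and
$\dist(z,P)>4\Theta r$. If the loops at $z$ of length at most $r$ represent at least $Q$
elements of $\pi_1(M \setminus P,z)$, then $Q\,V(z,r) \le Cr^2$. In particular,
\begin{equation}\label{eq:abs}
V(z,r) \le Cr^2,
\end{equation}
and, for every loop $\sigma$ at $z$ of infinite order in $\pi_1(M \setminus P,z)$,
\begin{equation}\label{eq:loop}
V(z,r) \le Cr|\sigma|.
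\end{equation}
\end{lemma}

\begin{proof}
Take distinct points $x,y \in B(z,r)$. Going from $x$ to $z$, around a loop, and on to $y$, we
find $Q$ homotopy classes containing curves of $F$-length at most $3r$. Every curve of such
$F$-length issuing from $x$ stays in $B(z,4\Theta r)$. Remark~\ref{rm:min} therefore provides
$Q$ geodesics, and we apply Proposition~\ref{pr:count} with $X=Y=B(z,r)$ and $\tau=T=3r$.
For \eqref{eq:loop} use the powers $\sigma^k$ with $|k| \le r/|\sigma|$, whose number is at
least $r/|\sigma|$.
\end{proof}

In the opposite direction, small area produces short loops.

\begin{lemma}\label{lm:level}
Let $\varphi$ be a $1$-Lipschitz function and $\eta:[-r,r] \to M$ a smooth curve with
$\varphi(\eta(s))=s$ and $|\dot{\eta}| \le \Theta$. Put $z:=\eta(0)$, $\rho:=2\Theta r$ and
$w:=V(z,\rho)/\rho$, and suppose $w \le c_0 \rho$, where $c_0:=1/(20\Theta^3)$. Then there are
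a smooth function $\psi$ with $|\nabla\psi| \le 2$ and a set $S \subset \R$ of measure at least
$r/2$ with the following property. For each $s \in S$, the set $\psi^{-1}(s) \cap B(z,\rho)$
contains a simple closed curve $\sigma_s$ such that $|\sigma_s| \le 8\Theta^3 w$,
$|\varphi|<r$ on $\sigma_s$, and the intersection number of $\sigma_s$ with $\eta$ is nonzero.
\end{lemma}

\begin{proof}
Choose a smooth $\psi$ with $|\nabla\psi| \le 2$ and $|\psi-\varphi|<r/4$. By the coarea
formula, the length of $\psi^{-1}(s) \cap B(z,\rho)$ has integral at most $4\Theta^3 wr$ in $s$.
Let $S$ consist of those $s \in (-r/2,r/2)$ which are regular values of both $\psi$ and
$\psi \circ \eta$, and for which this length is at most $8\Theta^3 w$. Its measure is at least
$r/2$.

For $s \in S$ we have $\psi(\eta(-r))<s<\psi(\eta(r))$, so that some component $\sigma_s$ of
$\psi^{-1}(s)$ has nonzero intersection number with $\eta$. This component contains a point
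within distance $\rho/2$ of $z$. Since $8\Theta^3 w<\rho/2$, it stays in a compact subset of
$B(z,\rho)$, and is hence a closed curve.
\end{proof}

\section{Width along a minimal geodesic}\label{sc:width}

In this section we fix a unit speed minimal geodesic $\gamma:[0,R] \to M$ with $R \le 1$, and set
\[ p:=\gamma(0), \quad q:=\gamma(R), \quad f:=d(p,\cdot), \quad e(t):=\min\{t,R-t\}. \]
The function $f$ is $1$-Lipschitz, and its increase along a curve is at most the $F$-length of
the curve. We also have $f(\gamma(t))=t$ and $\dist(\gamma(t),\{p,q\}) \ge e(t)$.

\subsection{Width and area}\label{ssc:area}

\begin{definition}[Width]\label{df:width}
For a loop $\sigma$ in $M \setminus \{p,q\}$, let $\alpha(\sigma) \in \Z$ be its intersection
number with $\gamma$. The \emph{width} at $x \in M \setminus \{p,q\}$ is
\[ \lambda(x):=\inf\{ |\sigma| \,|\, \sigma\ \text{is a loop at}\ x\ \text{with}\
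 \alpha(\sigma)=1 \}. \]
We abbreviate $\lambda(\gamma(t))$ to $\lambda(t)$.
\end{definition}

The function $\lambda$ is positive and $2$-Lipschitz. Following $\gamma$ to the nearer
endpoint, encircling it and coming back, we see that $\lambda(t) \le 2\Theta e(t)$.

\begin{lemma}\label{lm:wind}
If a loop $\sigma$ in $M \setminus \{p,q\}$ meets $\gamma$, then
\[ |\alpha(\sigma)| \cdot \min_{\sigma \cap \gamma} \lambda \le (1+\Theta)|\sigma|. \]
\end{lemma}

\begin{proof}
By approximation we can assume that $\sigma$ is piecewise smooth and transverse to $\gamma$.
Cut $\sigma$ at its intersections with $\gamma$, and close each arc $\sigma_i$ to a loop
$\omega_i$ by a segment of $\gamma$. Since $f$ is $1$-Lipschitz, we have
$|\omega_i| \le (1+\Theta)|\sigma_i|$. Moreover, $\sum_i \alpha(\omega_i)=\alpha(\sigma)$.
Once the closing segment is pushed slightly to the left of $\gamma$, the loop $\omega_i$ crosses
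$\gamma$ at most once in each direction. Hence $|\alpha(\omega_i)| \le 1$. It follows that at
least $|\alpha(\sigma)|$ of the loops have $\alpha(\omega_i)=\pm 1$, and each of them has length
at least $\min_{\sigma \cap \gamma} \lambda$.
\end{proof}

\begin{lemma}\label{lm:area}
Let $t \in (0,R)$ and $0<\rho \le \ve_0 e(t)$. Put $z:=\gamma(t)$ and $w:=V(z,\rho)/\rho$.
\begin{enumerate}[{\rm (i)}]
\item We have $V(z,2\rho) \le C\rho \lambda(x)$ for all $x \in B(z,\rho)$.

\item If $w \le c_0 \rho$, then the set $X:=\{ x \in B(z,\rho) \,|\, \lambda(x)<C_1 w \}$
meets $\gamma$ and satisfies $\fm(X) \ge cw\rho$, where $C_1=C_1(\Lambda)$.

\item If $\rho \le \ve_0 e(t')$ and $|t-t'| \le k\rho$ with $k \in \N$, then
$V(\gamma(t'),\rho) \le C^k V(z,\rho)$.

\item If $\rho \le \lambda(t)/4$, then $w \ge c\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply \eqref{eq:loop} to $B(x,3\rho) \supset B(z,2\rho)$ with $P=\{p,q\}$.

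(ii) Apply Lemma~\ref{lm:level} to $\eta(s)=\gamma(t+s)$ and $\varphi=f-t$. As $|\varphi|<r$ on
$\sigma_s$, this curve meets $\gamma$ only in $\eta$, and so $\alpha(\sigma_s) \neq 0$.
Lemma~\ref{lm:wind} and the Lipschitz continuity of $\lambda$ yield
$\lambda \le (2+\Theta)|\sigma_s|$ on $\sigma_s$. Thus $\sigma_s \subset X$ for a suitable $C_1$,
while $|\sigma_s| \ge cw$ by (i). The coarea formula for $\psi$ now shows
$2\vol_g(X) \ge cwr/2$.

(iii) We first observe that $V(z,2\rho) \le CV(z,\rho)$. This follows from \eqref{eq:abs} if
$w>c_0 \rho$, and from (i) and (ii) otherwise. Since $e$ is concave, the same inequality holds
at every point of $\gamma$ between $t$ and $t'$. We iterate it along $\gamma$, with steps of at
most $\rho/\Theta$ in the parameter.

(iv) In this case $\lambda \ge 2\rho$ on $B(z,\rho)$. By (ii), either $w>c_0 \rho$ or
$C_1 w>2\rho$.
\end{proof}

\subsection{Absence of forks}\label{ssc:fork}

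We next show that $M$ looks like a tube around $\gamma$ wherever the width is small.

\begin{proposition}[No forks]\label{pr:fork}
There is $C_2=C_2(\Lambda)$ such that, if $\gamma(t)$ with $t \in (0,R)$ is a nearest point of
$\gamma$ to $y \in M$, then
\[ \min\{ \dist(y,\gamma),e(t) \} \le C_2 \lambda(t). \]
\end{proposition}

\begin{proof}
Denote the LHS by $h$ and suppose $h>0$. Put $z:=\gamma(t)$, $\rho:=\ve_0 h$ and
$w:=V(z,\rho)/\rho$. Since $w \le C\lambda(t)$ by Lemma~\ref{lm:area}(i), it suffices to show
$w \ge c\rho$. We can therefore assume $16w \le c_0 \rho$ and $C_1 w \le \rho$.

Let $\eta:[0,h] \to M$ be the initial part of a unit speed $g$-minimal curve from $z$ to $y$.
Then $\dist(\eta(s),\gamma)=s$. The set $P:=\{p,q,\eta(h)\}$ satisfies
$\dist(z,P) \ge h=30\Theta\rho$.

Lemma~\ref{lm:area}(ii) gives a loop $\sigma_1$ based in $B(z,\rho)$ with $\alpha(\sigma_1)=1$
and $|\sigma_1| \le C_1 w$. Next we apply Lemma~\ref{lm:level} on the ball
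$B(\eta(\rho/2),\rho/4) \subset B(z,\rho) \setminus \gamma$, with
$\varphi=\dist(\cdot,\gamma)-\rho/2$. This gives a loop $\sigma_2$ in that ball with
$|\sigma_2| \le Cw$, whose intersection number with the whole of $\eta$ is nonzero. Let
$\beta:H_1(M \setminus P) \to \Z$ be the intersection number with the path $\gamma|_{[0,t]}$
followed by $\eta$. Then
\[ \alpha(\sigma_1)=1, \qquad \alpha(\sigma_2)=0, \qquad \beta(\sigma_2) \neq 0, \]
so that $\sigma_1$ and $\sigma_2$ are linearly independent in $H_1(M \setminus P)$.

The class $i[\sigma_1]+j[\sigma_2]$ is represented by a loop at $z$ of length at most
$4\rho+(|i|+|j|)Cw$. Hence the loops at $z$ of length at most $6\rho$ represent at least
$c(\rho/w)^2$ classes. Lemma~\ref{lm:loop} yields $(\rho/w)^2 \cdot w\rho \le C\rho^2$, that is,
$w \ge c\rho$.
\end{proof}

\begin{corollary}[Tubes]\label{cr:tube}
Suppose that $\lambda(t) \le W$ for all $t$ in $(a-4C_2 W,b+4C_2 W) \subset (0,R)$. Then the
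compact set
\[ Z:=\{ y \in M \,|\, a \le f(y) \le b,\ \dist(y,\gamma) \le C_2 W \} \]
is relatively open in $f^{-1}([a,b])$. In particular, a curve starting in $Z$ remains in $Z$ as
long as $a \le f \le b$ along it.
\end{corollary}

\begin{proof}
Let $a \le f(y) \le b$ and $\dist(y,\gamma)<2C_2 W$. A nearest point $\gamma(t)$ to $y$
satisfies $|t-f(y)|<2C_2 W$. Thus $\lambda(t) \le W$ and $e(t)>2C_2 W$, and
Proposition~\ref{pr:fork} shows $y \in Z$.
\end{proof}

\subsection{Absence of bulbs}\label{ssc:bulb}

The constants obtained from Lemma~\ref{lm:area}(iii) deteriorate near the endpoint $q$. So far
we have not excluded that a long thin tube ends in a small bulb carrying most of the area. The
next proposition does this. It is the place where we use Proposition~\ref{pr:count} with $\tau$
much smaller than $T$.

\begin{proposition}[No bulbs]\label{pr:bulb}
We have $\lambda(t) \le C\lambda(t_0)$ whenever $0<t_0 \le t \le 8t_0$ and $t<R$.
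\end{proposition}

\begin{proof}
Put $C_3:=6(C_2+\Theta C_2+\Theta)$. Let $A>1$ be a large constant to be chosen; the constants
$C$ and $c$ below do not depend on it. Suppose that $\lambda(t) \ge W:=A\lambda(t_0)$, and let
$t_1 \in (t_0,t]$ be the first time after $t_0$ at which $\lambda=W$. We set
\[ L:=t_1-t_0 \le 7t_0, \qquad h:=4C_3 W, \]
and derive a contradiction in four steps.

\emph{Step 1: the wide part.}
On $[t_0,t_1]$ we have $e \ge e(t_1)/8 \ge W/(16\Theta)$. Hence Lemma~\ref{lm:area} applies
there with the radius $\rho_1:=\ve_0 W/(16\Theta)$. Part (iv) gives
$V(\gamma(t_1),\rho_1) \ge cW^2$. Then (iii) and (i) show
\begin{equation}\label{eq:wide}
V\big( \gamma(s),\rho_1 \big) \ge cW^2, \quad \lambda(s) \ge cW
 \qquad \text{for}\ s \in [t_0,t_1] \cap [t_1-20h,t_1].
\end{equation}
For large $A$ the second inequality fails at $s=t_0$. Therefore $L>20h$. Put
\[ t_3:=t_1-2h, \qquad Y:=B\big( \gamma(t_3),\rho_1 \big), \]
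so that $\fm(Y) \ge cW^2$.

\emph{Step 2: the thin part.}
Put $t_2:=t_0+L/2$, $\rho_2:=\ve_0 L/7$ and $w:=V(\gamma(t_2),\rho_2)/\rho_2$. Since $e \ge L/7$
on $[t_0,t_2]$, parts (iii) and (i) of Lemma~\ref{lm:area} give
\begin{equation}\label{eq:thin}
w \le C\lambda(t_0)=\frac{CW}{A}.
\end{equation}
For large $A$ we have $w \le c_0 \rho_2$ and $C_1 w \le \rho_2$. Part (ii) then provides a set
$X \subset B(\gamma(t_2),\rho_2)$ with $\fm(X) \ge cwL$, on which $\lambda<C_1 w$.

Let $Z$ be the tube of Corollary~\ref{cr:tube} for $a:=t_0+L/4$ and $b:=t_1-h$. Fix $x \in X$
and $y \in Y$, and a loop $\sigma$ at $x$ with $\alpha(\sigma)=1$ and $|\sigma| \le C_1 w$. Let
$\omega_0$ be the curve which goes $g$-minimally from $x$ to $\gamma(t_2)$, follows $\gamma$ to
$\gamma(t_3)$, and goes $g$-minimally to $y$. Both $\omega_0$ and $\sigma$ lie in $Z$ by
Corollary~\ref{cr:tube}. For an integer $n$ with $|n| \le \rho_2/(C_1 w)$, let $\omega$ have the
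least $F$-length among the curves in $Z$ from $x$ to $y$ with $\alpha(\omega \omega_0^{-1})=n$.
Comparing it with $\sigma^n \omega_0$, we find
\begin{equation}\label{eq:len}
\ell_F(\omega) \le t_3-t_2+2\rho_2+\rho_1 \le L.
\end{equation}
A curve from $f^{-1}(a)$ to $y$ has $F$-length at least $f(y)-a \ge t_3-t_2+L/4-\rho_1$. Since
$2\rho_1+2\rho_2<L/4$, the curve $\omega$ does not meet $f^{-1}(a)$.

\emph{Step 3: $\omega$ does not linger in the wide part.}
Let $\omega'$ be a subarc of $\omega$ contained in $\{ f \ge t_1-3h \}$. Suppose that the values
of $f$ at its endpoints are at most $t_3+\rho_1$, and differ by at most $2\rho_1$. We claim that
\begin{equation}\label{eq:linger}
\ell_F(\omega') \le C_3 W.
\end{equation}
Join the endpoints of $\omega'$ by a curve $\zeta$ which goes to a nearest point of $\gamma$,
along $\gamma$, and out again. Then
\[ |\zeta| \le 2C_2 W+\Theta(2C_2 W+2\rho_1) \le \frac{C_3 W}{3}. \]
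Hence $t_1-4h \le f \le b$ on $\zeta$, and $\zeta \subset Z$. By Lemma~\ref{lm:wind} and
\eqref{eq:wide}, the integer $k:=\alpha(\omega' \zeta^{-1})$ satisfies
$|k|W \le C(\ell_F(\omega')+|\zeta|)$. In view of \eqref{eq:thin}, for large $A$,
\[ |k| \cdot |\sigma| \le \frac{C}{A} \big( \ell_F(\omega')+|\zeta| \big)
 \le \frac{1}{2} \big( \ell_F(\omega')+|\zeta| \big). \]
Replace $\omega'$ by $\zeta$ and insert $\sigma^k$ at $x$. The new curve competes with $\omega$,
so that $\ell_F(\omega') \le |\zeta|+|k| \cdot |\sigma|$. This gives
$\ell_F(\omega') \le 3|\zeta|$ and proves \eqref{eq:linger}.

Note that $f(x)<t_1-3h<t_3-\rho_1<f(y)$. Let $z$ be the first point of $\omega$ at the level
$f=t_3-\rho_1$. Suppose that $\omega$ returns to the level $t_1-3h$ after $z$. Consider the
subarc between the last visit to this level before $z$ and the first visit after $z$. Its
$F$-length is at least $h-\rho_1>C_3 W$, which contradicts \eqref{eq:linger}. Therefore
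\eqref{eq:linger} applies to the whole part of $\omega$ after $z$. This part has $F$-length at
most $C_3 W$, and in particular $f \le t_3+C_3 W<b$ along $\omega$.

\emph{Step 4: counting.}
We have shown that $\omega$ lies in the interior of $Z$. By Remark~\ref{rm:min}, it is a geodesic
without interior conjugate points. For $v \in SM|_X$, let $s(v) \in (0,\infty]$ be the first time
at which $f \circ \gamma_v=t_3-\rho_1$. Let $\cG$ be the set of all $(v,s) \in SM|_X \times (0,L]$
such that
\[ \gamma_v(s) \in Y, \qquad j_v>0\ \text{on}\ (0,s), \qquad s(v) \le s \le s(v)+C_3 W. \]
By \eqref{eq:len} and Step~3, every pair in $X \times Y$ is joined by at least
$\rho_2/(C_1 w) \ge cL/w$ members of $\cG$. Proposition~\ref{pr:count} with $T=L$ and
$\tau=C_3 W$ yields
\[ \bigg( \frac{L}{w} \bigg)^2 \cdot wL \cdot W^2 \le CL^3 W, \]
that is, $W \le Cw$. This contradicts \eqref{eq:thin} if $A=A(\Lambda)$ is large enough.
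\end{proof}

\section{Bishop--Gromov inequality}\label{sc:BG}

We begin with the doubling property, which amounts to \eqref{eq:BG0} with some large exponent,
and then use it to bring the exponent down to two. From now on $r_0=r_0(\Lambda)>0$ is a small
radius, which we decrease finitely many times.

\subsection{Doubling property}\label{ssc:doub}

\begin{proposition}[Doubling property]\label{pr:doub}
We have $V(p,2r) \le CV(p,r)$ for all $p \in M$ and $r \le r_0$.
\end{proposition}

\begin{proof}
By \eqref{eq:aux}, it is enough to show
$\fm(B^+(p,2r) \setminus B^+(p,r)) \le C\fm(B^+(p,r))$ for small $r$. Put $\rho:=\ve_0 r/4$.
Consider the compact family of unit speed minimal geodesics from $p$ whose $F$-lengths lie in
$[r,2r]$. Choose a longest one, $\gamma_1$, put $z_1:=\gamma_1(r/2)$, and discard all $\gamma$
with $\gamma(r/2) \in B(z_1,2\rho)$. Choose a longest remaining one, $\gamma_2$, and continue in
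the same way. The process stops after finitely many steps, and the balls $B(z_i,\rho)$ are
disjoint subsets of $B^+(p,r)$.

Let $Y_i$ be the set of endpoints of the geodesics discarded at the $i$-th step, and put
$w_i:=V(z_i,\rho)/\rho$. The sets $Y_i$ cover $B^+(p,2r) \setminus B^+(p,r)$. Thus it suffices
to prove
\begin{equation}\label{eq:Yi}
\fm(Y_i) \le Cw_i r.
\end{equation}
Since $Y_i \subset B(p,3\Theta r)$, we can assume by \eqref{eq:abs} that $w_i/r$ is smaller than
any prescribed constant.

We apply Section~\ref{sc:width} to $\gamma_i:[0,R] \to M$. Lemma~\ref{lm:area}(iii) gives
$V(\gamma_i(r/3),\rho) \le Cw_i \rho$. By Lemma~\ref{lm:area}(ii), there is $t_0 \in (r/4,3r/8)$
with $\lambda(t_0) \le Cw_i$. Since $R \le 2r \le 8t_0$, Proposition~\ref{pr:bulb} shows
\[ \lambda(t) \le W:=Cw_i \qquad \text{for all}\ t \in [3r/8,R). \]
We can assume $4C_2 W \le r/16$. Let $Z$ be the tube of Corollary~\ref{cr:tube} for $a:=7r/16$
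and $b:=R-4C_2 W$. It contains $B(z_i,2\rho)$. A geodesic discarded at the $i$-th step is
therefore in $Z$ at time $r/2$, and stays there until it ends or until time $b$. Its $F$-length
is at most $R$. Hence its endpoint lies within distance $(1+4\Theta)C_2 W$ of $\gamma_i$.

It follows that $Y_i$ is covered by at most $Cr/W$ balls of radius $CW$. By \eqref{eq:abs} we
obtain $\fm(Y_i) \le CWr$, which is \eqref{eq:Yi}.
\end{proof}

\subsection{The exponent two}\label{ssc:two}

Growth faster than quadratic would produce a cusp. We rule this out by counting the geodesics
which descend into the cusp, wind around it, and come back.

\begin{proposition}\label{pr:two}
Fix $p \in M$ and put $\vartheta(r):=V(p,r)/r^2$. Then $\vartheta(R) \le C\vartheta(r)$ for all
$0<r \le R \le r_0$.
\end{proposition}

\begin{proof}
Suppose that $\vartheta(R)>A^2 \vartheta(r)$ for a large constant $A$, of which $C$ and $c$ are
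again independent. Then $\vartheta(r) \le C/A^2$ by \eqref{eq:abs}. As $\vartheta$ is continuous,
we can decrease $R$ so that
\begin{equation}\label{eq:cusp}
\vartheta(t) \le \vartheta(R)=A\vartheta(r) \le \frac{C}{A} \qquad \text{for all}\ t \in [r,R].
\end{equation}
By Proposition~\ref{pr:doub}, the ratio $R/r$ is as large as we wish when $A$ is large. The ball
$B(p,R/2)$ is not all of $M$, since otherwise $\vartheta(R/2)=4\vartheta(R)$. Hence there is a
unit speed minimal geodesic $\gamma:[0,R'] \to M$ from $p$ with $R':=R/(2\Theta)$. We use the
notation of Section~\ref{sc:width} for it.

Let $t \in [r,R'/2]$. The ball $B(\gamma(t/2),\ve_0 t/2)$ is contained in $B(p,\Theta t)$, and so
has measure at most $Ct^2 \vartheta(t)$. Lemma~\ref{lm:area}(ii) gives $t_0 \in (t/4,t)$ with
$\lambda(t_0) \le Ct\vartheta(t)$. By Proposition~\ref{pr:bulb},
\begin{equation}\label{eq:cone}
\lambda(t) \le Ct\vartheta(t) \le \frac{Ct}{A}.
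\end{equation}
Consider the compact set
\[ Z:=\{ y \in M \,|\, 2r \le f(y) \le R'/4,\ \dist(y,\gamma) \le f(y)/8 \}. \]
If $2r \le f(y) \le R'/4$ and $\dist(y,\gamma)<f(y)/4$, then Proposition~\ref{pr:fork} and
\eqref{eq:cone} show $\dist(y,\gamma) \le Cf(y)/A$. Hence $Z$ is relatively open in
$f^{-1}([2r,R'/4])$ for large $A$. Moreover, every point of $Z \cap f^{-1}(4r)$ is joined to
$z:=\gamma(4r)$ by a curve in $Z$ of length at most $r/4$.

Put $s:=\ve_0 R'$ and $X:=B(\gamma(s),s/2)$. For large $A$ we have $X \subset Z \cap \{f>4r\}$,
and Proposition~\ref{pr:doub} gives $\fm(X) \ge cR^2 \vartheta(R)$. By \eqref{eq:cone} and
Proposition~\ref{pr:doub}, there is a loop $\sigma$ at $z$ with $\alpha(\sigma)=1$ and
$|\sigma| \le Cr\vartheta(r) \le r$. It lies in $Z$.

Given distinct $x,y \in X$, let $\omega_0$ have the least $F$-length among the curves in $Z$
from $x$ to $y$ which pass through $z$. Travelling along $\gamma$ shows
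$\ell_F(\omega_0) \le (\Theta+2)s$. For an integer $n$ with $|n| \le r/|\sigma|$, let $\omega$
have the least $F$-length among the curves in $Z$ from $x$ to $y$ with
$\alpha(\omega \omega_0^{-1})=n$. Inserting $\sigma^n$ into $\omega_0$ at $z$, we see that
\[ \ell_F(\omega) \le \ell_F(\omega_0)+r \le 3\Theta s. \]
Thus $f \le 4\Theta s<R'/4$ along $\omega$.

Suppose that $\omega$ meets $f^{-1}(2r)$. Then its subarc between the first and the last visit
to $f^{-1}(4r)$ has $F$-length at least $2r$. We replace this subarc by a curve in $Z$ through
$z$ of length at most $r/2$. The result has $F$-length at most $\ell_F(\omega_0)-r/2$, which
contradicts the choice of $\omega_0$.

Therefore $\omega$ lies in the interior of $Z$. By Remark~\ref{rm:min}, the points $x$ and $y$
are joined by at least $r/|\sigma| \ge c/\vartheta(r)$ geodesics of $F$-length at most $R$
without interior conjugate points. Proposition~\ref{pr:count} with $Y=X$ and $\tau=T=R$ gives
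$\fm(X) \le CR^2 \vartheta(r)$. Hence $\vartheta(R) \le C\vartheta(r)$, which contradicts
\eqref{eq:cusp} for large $A$.
\end{proof}

\begin{theorem}[Bishop--Gromov inequality]\label{th:BG}
Let $(M,F)$ be a complete Finsler surface with $F(-v) \le \Lambda F(v)$ and
$\Ric \ge -\kappa^2$ for some $\kappa \ge 0$, and let $D \ge 0$. Then we have
\[ \frac{\fm(B^+(x,R))}{\fm(B^+(x,r))} \le C(\Lambda,D) \bigg( \frac{R}{r} \bigg)^2 \]
for all $x \in M$ and $0<r \le R$ with $\kappa R \le D$. In particular, if $\Ric \ge 0$, then
this holds at all scales with a constant depending only on $\Lambda$.
\end{theorem}

\begin{proof}
After rescaling, we can assume $\Ric \ge -1$ and $R \le D+1$. Passing to the orientation cover
changes the measure of a ball by a factor between $1$ and $2$, so we can assume
\eqref{eq:stand}. By \eqref{eq:aux} and Proposition~\ref{pr:two}, it remains to show
$V(x,\Theta(D+1)) \le C(\Lambda,D)V(x,\rho)$ for $\rho:=r_0/20$.

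Take a maximal $\rho$-separated set containing $x$, and call two of its points adjacent if their
distance is at most $3\rho$. By Proposition~\ref{pr:doub}, each point has at most $C$ neighbors,
and the values of $V(\cdot,\rho)$ at adjacent points are comparable. The ball $B(x,\Theta(D+1))$
is covered by the $\rho$-balls around the points that can be reached from $x$ in at most
$C(\Lambda,D)$ steps. This completes the proof.
\end{proof}

\section{Sobolev--Poincar\'e inequality}\label{sc:SP}

\subsection{Local inequalities}\label{ssc:local}

We still assume \eqref{eq:stand} in the next proposition.

\begin{proposition}[$L^1$-Poincar\'e inequality]\label{pr:PI}
For $x \in M$, $r \le r_0$ and any locally Lipschitz function $u$, we have
\[ \inf_{a \in \R} \int_{B(x,r)} |u-a| \,d\fm \le Cr \int_{B(x,2r)} |\nabla u| \,d\fm. \]
\end{proposition}

\begin{proof}
We can assume that $u$ is smooth. Put $B:=B(x,r)$. Let $s$ be a regular value of $u$, and let
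$l$ be the length of $u^{-1}(s) \cap B(x,2r)$. We shall show
\begin{equation}\label{eq:reliso}
\min\big\{ \fm(B \cap \{u>s\}),\fm(B \cap \{u \le s\}) \big\} \le Crl.
\end{equation}
The integral of the LHS in $s$ is $\int_B |u-a| \,d\fm$ for a median $a$ of $u$ on $B$. So the
proposition follows from \eqref{eq:reliso} and the coarea formula.

If $l \ge r$, then \eqref{eq:reliso} is a consequence of \eqref{eq:abs}. Otherwise, the
components $\sigma_1,\ldots,\sigma_k$ of $u^{-1}(s)$ which meet $B$ are simple closed curves in
$B(x,2r)$, and $\sum_i |\sigma_i| \le l$. Choose $z_i \in \sigma_i \cap B$ and put
$U:=B(x,10\Theta r)$. If some $\sigma_i$ is not null-homotopic in $U$, then it has infinite
order, because the fundamental group of an orientable surface is torsion-free. In this case
\eqref{eq:loop} with $P=M \setminus U$ gives $\fm(B) \le V(z_i,2r) \le Crl$.

We can thus assume that each $\sigma_i$ is null-homotopic in $U$. Then it bounds a closed disk in
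$U$ (\cite[Theorem~1.7]{Ep}), and divides $M$ into two sides. Define the \emph{depth} of a side
as the supremum of $\dist(\cdot,\sigma_i)$ on it. Let $E_i$ be the closure of a side of least
depth, and $h_i$ its depth. Since the disk lies in $U$, we have $h_i \le 11\Theta r$. We claim that
\begin{equation}\label{eq:side}
\fm(E_i) \le Cr|\sigma_i|.
\end{equation}
If $h_i \le |\sigma_i|$, then $E_i \subset B(z_i,2|\sigma_i|)$ and we use \eqref{eq:abs}. If
$h_i>|\sigma_i|$, then $E_i \subset B(z_i,2h_i)$. Choose points $p$ and $q$ on opposite sides of
$\sigma_i$, both at distance at least $h_i/2$ from it. A path from $p$ to $q$ has intersection
number $\pm 1$ with $\sigma_i$, so that $\sigma_i$ has infinite order in
$\pi_1(M \setminus \{p,q\})$. Proposition~\ref{pr:doub} and \eqref{eq:loop} yield
\[ \fm(E_i) \le CV\bigg( z_i,\frac{h_i}{10\Theta} \bigg) \le Ch_i |\sigma_i|, \]
and \eqref{eq:side} follows.

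Finally, any two points of $B \setminus \bigcup_i E_i$ lie on the same side of every $\sigma_i$.
A generic path in $B$ between them crosses $u^{-1}(s)$ an even number of times. Hence $u-s$ has a
constant sign on $B \setminus \bigcup_i E_i$, and one of the two sets in \eqref{eq:reliso} is
contained in $\bigcup_i E_i$. Summing \eqref{eq:side} over $i$ proves \eqref{eq:reliso}.
\end{proof}

\begin{theorem}[Sobolev--Poincar\'e inequality]\label{th:SP}
Let $(M,F)$ be as in Theorem~$\ref{th:BG}$, and let $B=B^+(x,R)$ with $\kappa R \le D$. Then we
have, for any locally Lipschitz function $u$ on $M$,
\[ \bigg( \frac{1}{\fm(B)} \int_B |u-u_B|^2 \,d\fm \bigg)^{1/2}
 \le \frac{C(\Lambda,D)R}{\fm(B)} \int_B F^*(du) \,d\fm. \]
\end{theorem}

\begin{proof}
We again rescale so that $\Ric \ge -1$ and $R \le D+1$. Proposition~\ref{pr:PI} holds also for
non-orientable $M$, as one sees by lifting $u$ to the orientation cover. It extends to the radii
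$r_0 \le r \le 10\Theta(D+1)$ with a constant $C(\Lambda,D)$. Indeed, take the net from the proof
of Theorem~\ref{th:BG}, apply the proposition to the $4\rho$-balls around its points in
$B(x,r+\rho)$, and compare the means of $u$ along chains of adjacent points.

We now use the following case of \cite[Theorem~9.7]{HK}. Let $\Omega$ be a John domain on which
$\fm$ is doubling and satisfies
\[ V(y,r) \ge c\bigg( \frac{r}{\diam \Omega} \bigg)^2 \fm(\Omega)
 \qquad \text{for}\ y \in \Omega,\ r<\diam \Omega. \]
If the inequality of Proposition~\ref{pr:PI} holds for all Lipschitz functions and all balls in
$\Omega$, then
\[ \bigg( \frac{1}{\fm(\Omega)} \int_{\Omega} |u-u_{\Omega}|^2 \,d\fm \bigg)^{1/2}
 \le \frac{C\diam \Omega}{\fm(\Omega)} \int_{\Omega} |\nabla u| \,d\fm, \]
where $C$ depends only on the constants in the hypotheses.

For $\Omega=B$, the conditions on $\fm$ follow from Theorem~\ref{th:BG}. To check the John
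condition, let $\gamma$ be a unit speed minimal geodesic from $x$ to $y \in B$. The point
$\gamma(t)$ is at distance at least $R-t$ from $M \setminus B$, while the length of $\gamma$
between $\gamma(t)$ and $y$ is at most $\Theta(R-t)$. Since $\diam B \le 2\Theta R$ and
$|\nabla u| \le F^*(du)$, the theorem follows.
\end{proof}

\begin{remark}\label{rm:HT}
The Holmes--Thompson measure is comparable to $\fm$ with constants depending only on $\Lambda$.
Hence Theorems~\ref{th:BG} and \ref{th:SP} hold for it as well.
\end{remark}

\subsection{Applications}\label{ssc:appl}

Let $(M,F)$ be a complete Finsler surface with $F(-v) \le \Lambda F(v)$. Recall that the
\emph{gradient} $\Grad u$ is the Legendre transform of $du$, so that $F(\Grad u)=F^*(du)$ and
$du(\Grad u)=F^*(du)^2$. The nonlinear \emph{Laplacian} is
$\Lap u:=\mathrm{div}_{\fm}(\Grad u)$.

Assertions (ii)--(iv) of the first corollary are the inequalities of \cite{Oh3} for $N=2$, with
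the hypothesis on $\Ric_2$ replaced by one on $\Ric$.

\begin{corollary}[Global inequalities]\label{cr:global}
Assume $\Ric \ge K>0$ and put $\nu:=\fm/\fm(M)$. There is $c=c(\Lambda)>0$ such that the
following hold with $K':=cK$.
\begin{enumerate}[{\rm (i)}]
\item {\rm(L\'evy--Gromov)} For every Borel set $E \subset M$,
\[ \liminf_{\ve \downarrow 0} \frac{\nu(\{ d(E,\cdot)<\ve \})-\nu(E)}{\ve}
 \ge \sqrt{K' \nu(E) \big( 1-\nu(E) \big)}. \]

\item {\rm(Poincar\'e--Lichnerowicz)} For all $u \in H^1(M)$,
\[ \int_M u^2 \,d\nu -\bigg( \int_M u \,d\nu \bigg)^2
 \le \frac{1}{2K'} \int_M F^2(\Grad u) \,d\nu. \]

\item {\rm(Logarithmic Sobolev)} For all nonnegative $u \in H^1(M)$ with $\int_M u \,d\nu=1$,
\[ \int_{\{u>0\}} u\log u \,d\nu \le \frac{1}{4K'} \int_{\{u>0\}} \frac{F^2(\Grad u)}{u} \,d\nu. \]

\item {\rm(Sobolev)} For all $u \in H^1(M)$ and $p \in [1,\infty) \setminus \{2\}$,
\[ \frac{\|u\|_{L^p(\nu)}^2-\|u\|_{L^2(\nu)}^2}{p-2}
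 \le \frac{1}{2K'} \int_M F^2(\Grad u) \,d\nu. \]
\end{enumerate}
\end{corollary}

\begin{proof}
By the Bonnet--Myers theorem (\cite[\S 7.7]{BCS}), $M$ is compact and equals
$B^+(x,4/\sqrt{K})$. Theorem~\ref{th:SP} with $\kappa=0$ and \eqref{eq:aux} give
\[ \sqrt{K'} \, \|u-u_M\|_{L^2(\nu)} \le \int_M |\nabla u| \,d\nu. \]
In (i) we can assume $\nu(\overline{E})=\nu(E)$, since the LHS is infinite otherwise. We take
$u=\min\{ \dist(\cdot,E)/\ve,1 \}$ and let $\ve \downarrow 0$. This proves (i) with $\dist$ in
place of $d$, which is a stronger statement.

Thus the isoperimetric profile of $(M,g,\nu)$ is bounded below by that of the round two-sphere of
curvature $K'$. By symmetrization (\cite{BM,Il}), every function on $M$ is equimeasurable with a
function on this sphere whose Dirichlet energy is not larger. On the sphere, (ii)--(iv) are
classical (\cite{Be,BGL}). We conclude by $|\nabla u| \le F(\Grad u)$.
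\end{proof}

The next corollary concerns the nonlinear heat equation studied in \cite{OS1}.

\begin{corollary}[Harnack inequality]\label{cr:Harnack}
Assume $\Ric \ge -\kappa^2$, and let $u$ be a nonnegative continuous weak solution to
$\del_t u=\Lap u$ on $(0,\infty) \times M$. Then we have
\[ u(t,x) \le C(\Lambda,D) \,u(2t,y) \]
whenever $d(x,y) \le \sqrt{t}$ and $\kappa\sqrt{t} \le D$.
\end{corollary}

\begin{proof}
Put $\xi:=\nabla u$ and $\zeta:=\Grad u$. By \eqref{eq:aux}, we have
$\langle \xi,\zeta \rangle \ge |\xi|^2$ and $|\zeta| \le \Theta^2 |\xi|$. Define
\[ \mathsf{A}:=\frac{\zeta \otimes \zeta}{\langle \xi,\zeta \rangle}
 +\mathrm{Id}-\frac{\xi \otimes \xi}{|\xi|^2} \]
where $\xi \neq 0$, and $\mathsf{A}:=\mathrm{Id}$ elsewhere. This operator is symmetric and
positive, and satisfies $\mathsf{A}\xi=\zeta$, $\det \mathsf{A} \ge 1$ and
$\mathrm{tr}\,\mathsf{A} \le \Theta^4+1$. Hence $u$ solves the linear, uniformly parabolic
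equation $\del_t u=\mathrm{div}_{\fm}(\mathsf{A}\nabla u)$ with measurable coefficients on
$(M,g,\fm)$. For such equations, the doubling property and the $L^2$-Poincar\'e inequality up to
a given scale imply the parabolic Harnack inequality up to that scale, with a constant depending
only on their constants and the ellipticity (\cite{Sa,St}). Both properties follow from
Theorems~\ref{th:BG} and \ref{th:SP}.
\end{proof}

\begin{corollary}[Precompactness]\label{cr:precpt}
Given $\Lambda$, $\kappa$ and $R$, consider the closed Finsler surfaces with
$F(-v) \le \Lambda F(v)$, $\Ric \ge -\kappa^2$ and diameter at most $R$. Equipped with the
distance $\max\{ d(x,y),d(y,x) \}$ and the measure $\fm/\fm(M)$, they form a precompact family in
the measured Gromov--Hausdorff topology. Every limit space has Hausdorff dimension at most two.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:BG}, every ball of radius $r \le R$ has normalized measure at least
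$c(\Lambda,\kappa R)(r/R)^2$. Hence an $r$-separated set has at most
$C(\Lambda,\kappa R)(R/r)^2$ points. Gromov's criterion (\cite{Gr}) gives the precompactness,
and the bound on separated sets passes to the limit.
\end{proof}

\section{Further problems}\label{sc:prob}

\begin{enumerate}[(A)]
\item
The reversibility constant enters through the auxiliary metric $g$, whereas the counting
inequality itself holds with an absolute constant. The estimates of \cite{Oh3} do not involve
$\Lambda$. We do not know whether Corollary~\ref{cr:global} holds with $c$ independent of
$\Lambda$, nor what the best constant is for reversible surfaces.

\item
Our argument relies on the fact that the cross-section of a thin tube is a circle, around which
geodesics can wind without conjugate points. In higher dimensions the cross-section may be simply
connected, and the argument gives nothing. It would be interesting to know whether any form of
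\eqref{eq:BG0} or \eqref{eq:SP0} survives there under a lower bound on the flag curvature.
\end{enumerate}

\end{document}
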